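\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sharp bounds for BRK sets]{A short proof of the sharp volume bounds for BRK sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Yang recently showed that a compact subset of $\R^n$, $n\ge3$, containing spheres of all radii in $[1,2]$ can have $\delta$-neighbourhoods of volume $O(|\log\delta|^{-1})$, which is the smallest possible order. We give a short, self-contained proof. The set is defined by one explicit series that treats the whole sphere and all scales at once. Both the upper and the lower bound come from the volume of the intersection of a spherical shell with a slab. We also give a direct proof of the sharp volume bounds for surfaces of revolution.
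\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The purpose of this article is to give a short proof of the following theorem of Chen and Yang \cite[Theorem 1.1]{CY}. We write $K(\delta)$ for the $\delta$-neighbourhood of $K$.

\begin{thm}\label{thm:sphere}
Let $n\ge3$. There are constants $c_n,C_n>0$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Some compact set $K\sub\R^n$ contains a sphere of every radius in $[1,2]$ and satisfies $|K(\delta)|\le C_n|\log\delta|^{-1}$ for all $\delta\in(0,1/2)$.
\item Every set $K\sub\R^n$ containing a sphere of every radius in $[1,2]$ satisfies $|K(\delta)|\ge c_n|\log\delta|^{-1}$ for all $\delta\in(0,1/2)$.
\end{enumerate}
\end{thm}

The set in part (a) can be written down at once. Take a closed path along the edges of the cube $[-1,1]^n$ that visits every vertex, and let $\gamma:\R\to\R^n$ run around it at constant speed with period $1$. Put $v_k=\gamma(\log_2k)$ and
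\begin{equation}\label{eqn:K}
K=\Big\{\omega+\sum_{k=1}^\infty\eps_k2^{-k}(\omega-v_k):\ \omega\in\mathbb S^{n-1},\ \eps\in\{0,1\}^{\N}\Big\}.
\end{equation}
Theorem \ref{thm:sphere} is proved in full in \S\ref{sec:lower} and \S\ref{sec:upper}. The later sections concern surfaces of revolution and are not needed for it.

\subsection{Background}

\subsubsection{Volume bounds for BRK sets}
Besicovitch and Rado \cite{BR} and Kinney \cite{Kinney} found planar null sets containing a circle of every radius. Sets as in Theorem \ref{thm:sphere} are called BRK sets after them. Part (b) is due to Kolasa and Wolff \cite{KW}, who used the method of C\'ordoba \cite{Cordoba}. Our proof of (b) follows the same method and is included for completeness.

Refining a construction in \cite{KW}, Chen, Yang and Zhong \cite{CYZ} obtained the upper bound $O(|\log\delta|^{-2/(n-1)})$, which is sharp for $n=3$. The case $n\ge4$ of part (a) was settled in \cite{CY}, and we know of no other proof. Following \cite{CY}, we call upper bounds \emph{compression} and lower bounds \emph{anti-compression}.

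\subsubsection{Earlier constructions}
The proof of (a) in \cite[Section 5]{CY} has five stages.
\begin{enumerate}[leftmargin=*]
\item A Perron tree is built for plane curves.
\item The tree is revolved to compress spherical caps.
\item The estimate for caps is shown to survive small translations.
\item The sphere is covered by caps, and one construction for each cap is nested inside the previous one.
\item The resulting set is thin at one scale, and an iteration as in \cite{YZ} produces a set that is thin at all scales.
\end{enumerate}
Here these stages are replaced by \eqref{eqn:K} and a single computation.

We borrow two ideas. The first is to define the translation by a series in the digits of the parameter, with slowly varying coefficients. This is Sawyer's form \cite{Sawyer} of the Besicovitch construction; see also Keich \cite{Keich} and Wisewell \cite{Wisewell}. For lines in the plane, a version whose coefficients sweep an interval more and more slowly can be found in \cite[Chapter 9]{BP}. The second idea underlies the treatment of caps in \cite{CY}. Neighbouring spheres should cross along an $(n-2)$-sphere, instead of touching at a point as in \cite{CYZ}, so that one parameter is enough to sweep out the surface.

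What we add is that the coefficients can be vectors moving on one closed curve that meets every tangent hyperplane of $\mathbb S^{n-1}$. In \eqref{eqn:K}, the $k$th digit moves the point with normal $\omega$ by $2^{-k}(1-v_k\cdot\omega)$ in the normal direction. This vanishes when $v_k$ lies in the tangent hyperplane at $\omega$, and it nearly vanishes somewhere in every range $M\le k\le2M$. As a result, $K(\delta)$ can be covered directly by intersections of shells with slabs.

\subsection{Surfaces of revolution}
The sharp volume bounds in \cite{CY} extend to surfaces of revolution, and we recover this extension too. Let $A,I\sub\R$ be compact intervals of positive length. Throughout, $g:A\times I\to\R$ is such that each $g(a,\cdot)$ is $C^2$ and $g_t$ is Lipschitz on $A\times I$. Set
\[
\Gamma_a=\{(t\theta,g(a,t)):t\in I,\ \theta\in\mathbb S^{n-2}\}\sub\R^{n-1}\times\R.
\]
We allow negative $t$, so that $g=at$ on $I=[-1,1]$ gives cones with two sheets.

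\begin{defn}[Nondegeneracy]\label{defn:nondeg}
We say that $g$ is nondegenerate if $I\sub(0,\infty)$ and, for some $\lambda>0$, the following hold for all $a,\bar a\in A$ and $t,\bar t\in I$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $g_t(a,t)\ge\lambda$ and $|g_t(\bar a,t)-g_t(a,t)|\ge\lambda|\bar a-a|$.
\item (Required only when $n=3$.) If $\bar t>t$ and $|g_t(\bar a,\bar t)-g_t(a,t)|<\lambda|\bar a-a|$, then $g_{tt}(a,t)-g_{tt}(\bar a,\bar t)\ge\lambda|\bar a-a|$.
\end{enumerate}
\end{defn}

\begin{thm}[Surfaces of revolution]\label{thm:rev}
Let $n\ge3$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Some compact set $K$ contains a vertical translate of every $\Gamma_a$ and satisfies $|K(\delta)|\lesssim|\log\delta|^{-1}$ for all $\delta\in(0,1/2)$.
\item Suppose that $g$ or $-g$ is nondegenerate on some subrectangle of $A\times I$. Then every set $K$ containing a translate of every $\Gamma_a$ satisfies $|K(\delta)|\gtrsim|\log\delta|^{-1}$ for all $\delta\in(0,1/2)$.
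\end{enumerate}
\end{thm}

In \S\ref{sec:appendix} we check that part (b) applies to paraboloids, cones, and all the families in \cite[Corollary 1.13]{CY}. Its proof uses a change of variables in place of the Hessian and level set estimates of \cite{CY}. We do not revisit the maximal function estimates of that paper, or its intersection bounds in the near-axis and hyperbolic cases.

\subsection{Notation}
We write $|E|$ for Lebesgue measure and $E(\delta)=\{x:\operatorname{dist}(x,E)<\delta\}$. Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $n$ in \S\S\ref{sec:lower}--\ref{sec:upper}, and also on $g$ and its domain afterwards. Since $|E(\delta)|$ increases with $\delta$ and the sets we construct are bounded, we may always assume that $\delta$ is small.

\section{Anti-compression for the spheres}\label{sec:lower}

We start with a form of Archimedes' theorem on spherical zones.

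\begin{lem}[Shell and slab]\label{lem:slab}
Let $n\ge3$, $1\le r\le2$, $0<\eta\le1$ and $\sigma>0$. For all $b\in\R$ and $c,v\in\R^n$ with $v\ne0$,
\[
\Big|\Big\{x\in\R^n:\big||x-c|^2-r^2\big|\le\eta,\ |x\cdot v-b|\le\sigma\Big\}\Big|\lesssim\frac{\eta\sigma}{|v|}.
\]
\end{lem}

\begin{proof}
A hyperplane orthogonal to $v$ meets the shell in a copy of $\{X\in\R^{n-1}:||X|^2-p|\le\eta\}$ for some $p\le4$. The measure of this slice is a constant times
\[
(p+\eta)_+^{(n-1)/2}-(p-\eta)_+^{(n-1)/2},
\]
which is $O(\eta)$ because $(n-1)/2\ge1$. The slab has width $2\sigma/|v|$.
\end{proof}

\begin{lem}[C\'ordoba's argument]\label{lem:cordoba}
Let $N\ge2$. Suppose that the sets $T_1,\dots,T_N$ satisfy $|T_i|\sim1/N$, and $|T_i\cap T_k|\lesssim1/(N|i-k|)$ whenever $|i-k|\ge2$. Then $|\bigcup_iT_i|\gtrsim1/\log N$.
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality for $\sum_i1_{T_i}$ gives
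\[
1\lesssim\Big(\sum_i|T_i|\Big)^2\le\Big|\bigcup_iT_i\Big|\sum_{i,k}|T_i\cap T_k|\lesssim\Big|\bigcup_iT_i\Big|\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(b)]
Let $N=\lceil1/\delta\rceil$. For $1\le i\le N$, let $c_i$ be the centre of a sphere in $K$ of radius $r_i=1+i/N$, and put
\[
T_i=\{x:r_i<|x-c_i|<r_i+1/N\}\sub K(\delta).
\]
Suppose that $|i-k|\ge2$ and that $T_i$ meets $T_k$. Then $|c_i-c_k|\ge(|i-k|-1)/N$ by the triangle inequality. On $T_i\cap T_k$, both $|x-c_i|^2-r_i^2$ and $|x-c_k|^2-r_k^2$ lie in $[0,5/N]$, and their difference is $2x\cdot(c_k-c_i)$ plus a constant. By Lemma \ref{lem:slab},
\[
|T_i\cap T_k|\lesssim\frac{N^{-2}}{|c_i-c_k|}\lesssim\frac1{N|i-k|}.
\]
Now apply Lemma \ref{lem:cordoba}.
\end{proof}

\section{Compressing the spheres}\label{sec:upper}

The curve $\gamma$ is Lipschitz, and $1\le|\gamma|\le\sqrt n$. Moreover,
\begin{equation}\label{eqn:tangent}
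\text{for each $\omega\in\mathbb S^{n-1}$, $\ \gamma\cdot\omega$ takes the value $1$ in every period.}
\end{equation}
Indeed, $\gamma\cdot\omega$ is continuous, it takes the values $\pm\sum_i|\omega_i|$ at two vertices of the cube, and $\sum_i|\omega_i|\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:sphere}(a)]
The set $K$ in \eqref{eqn:K} is compact, being a continuous image of $\mathbb S^{n-1}\times\{0,1\}^{\N}$. For a digit sequence $\eps$ and $1\le j\le\infty$, put
\[
r_j=1+\sum_{k=1}^j\eps_k2^{-k},\qquad c_j=-\sum_{k=1}^j\eps_k2^{-k}v_k.
\]
Then $K$ is the union of the spheres with centre $c_\infty$ and radius $r_\infty$, and $r_\infty$ takes every value in $[1,2]$.

Let $M\sim|\log\delta|$ be the largest integer with $\delta\le8^{-M}$. Let $x\in K(\delta)$, and write
\[
x=\omega+\sum_{k=1}^\infty\eps_k2^{-k}(\omega-v_k)+z,\qquad|z|<\delta.
\]
By \eqref{eqn:tangent}, there is a real $t\in[M,2M]$ with $\gamma(\log_2t)\cdot\omega=1$. Put $j=\lfloor t\rfloor$. Since $\gamma$ is Lipschitz,
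\begin{equation}\label{eqn:slow}
|1-v_k\cdot\omega|\lesssim|\log_2k-\log_2t|\lesssim\frac{k-j+1}{M},\qquad k\ge j.
\end{equation}
Split the series after its $j$th term:
\[
x-c_j=r_j\omega+h,\qquad h=z+\sum_{k>j}\eps_k2^{-k}(\omega-v_k).
\]
As $M\le j\le2M$, we have $|z|\le8^{-M}\le2^{-j}/M$. Hence $|h|\lesssim2^{-j}\le1/M$, and by \eqref{eqn:slow},
\[
|h\cdot\omega|\lesssim|z|+\sum_{k>j}2^{-k}\,\frac{k-j+1}{M}\lesssim\frac{2^{-j}}M.
\]
It follows that
\begin{align*}
|x-c_j|^2-r_j^2&=2r_j\,h\cdot\omega+|h|^2=O(2^{-j}/M),\\
(x-c_j)\cdot v_j-r_j&=r_j(v_j\cdot\omega-1)+h\cdot v_j=O(1/M).
\end{align*}
Thus $x$ lies in the intersection of a shell and a slab that depend only on $M$, $j$ and $\eps_1,\dots,\eps_j$. By Lemma \ref{lem:slab}, this intersection has volume $O(2^{-j}M^{-2})$. Summing over $j$ and over the $2^j$ choices of digits, we obtain
\[
|K(\delta)|\lesssim\sum_{j=M}^{2M}2^j\cdot\frac{2^{-j}}{M^2}\lesssim\frac1M.\qedhere
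\]
\end{proof}

The proof of Theorem \ref{thm:sphere} is now complete.

\section{Surfaces of revolution}\label{sec:rev}

\subsection{Anti-compression}
To prove Theorem \ref{thm:rev}(b), we may restrict and reflect the surfaces so that $g$ is nondegenerate on $A\times I$. For $\eta>0$, the set
\[
T_a=\{(X,y)\in\R^{n-1}\times\R:|X|\in I,\ |y-g(a,|X|)|<\eta\}
\]
has volume $\sim\eta$. Take $N=\lceil1/\delta\rceil$ equally spaced parameters in $A$, and $\eta=1/N$. By Lemma \ref{lem:cordoba}, it is enough to prove the following.

\begin{prop}[Intersection bound]
If $g$ is nondegenerate and $\Delta=|\bar a-a|>0$, then $|T_a\cap(T_{\bar a}+\tau)|\lesssim\eta^2/\Delta$ for all $\tau\in\R^n$.
\end{prop}

\begin{proof}
By (i), continuity in $t$, and symmetry in $a,\bar a$, we may assume that $g_t(a,t)-g_t(\bar a,t)\ge\lambda\Delta$ on $I$. Write $\tau=(U,v)$ and $u=|U|$. The volume is continuous in $\tau$, so we may also assume that $u>0$.

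\smallskip
\emph{Reduction to one variable.} For $X\in\R^{n-1}$, put $r=|X|$, $\bar r=|X-U|$, and
\[
s=\bar r-r,\qquad P=(r+\bar r)^2-u^2,\qquad Q=u^2-s^2.
\]
Let $x$ be the coordinate of $X$ along $U$, and let $\rho$ be its distance from the line $\R U$. Then $r^2=x^2+\rho^2$ and $\bar r^2=(x-u)^2+\rho^2$, so $r\bar r\,dr\,d\bar r=u\rho\,dx\,d\rho$. Heron's formula gives $4u^2\rho^2=PQ$. Up to a constant factor, Lebesgue measure on $\R^{n-1}$ therefore pushes forward to
\[
\rho^{n-3}\,dx\,d\rho=W\,dr\,d\bar r,\qquad W=\frac{r\bar r\rho^{n-4}}{u}\,1_{\{P>0,\,Q>0\}}.
\]
On $I\times I$, change variables from $(r,\bar r)$ to $y=g(a,r)$ and $w=g(a,r)-g(\bar a,\bar r)$. This map is injective and has Jacobian $\sim1$. The vertical line over $X$ meets $T_a\cap(T_{\bar a}+\tau)$ in length at most $2\eta$, and only if $|w-v|<2\eta$. So it suffices to show that, for each fixed $w$,
\begin{equation}\label{eqn:W}
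\int_JW\,dy\lesssim1/\Delta.
\end{equation}
Here $r$ and $\bar r$ are $C^2$ functions of $y$ on an interval $J$ of length $O(1)$.

We have $r'=1/g_t(a,r)$ and $\bar r'=1/g_t(\bar a,\bar r)$, whence
\[
s'=\frac{g_t(a,r)-g_t(\bar a,\bar r)}{g_t(a,r)\,g_t(\bar a,\bar r)},\qquad
s''=\frac{g_{tt}(a,r)-g_{tt}(\bar a,\bar r)}{g_t(a,r)^3}+O(|s'|).
\]
The numerator of $s'$ is at least $\lambda\Delta-O(|s|)$. So, if $b$ is a small enough constant multiple of $\Delta$,
\begin{equation}\label{eqn:first}
|s|\le b\quad\Longrightarrow\quad s'>b.
\end{equation}
We shall use the following observation.
\begin{itemize}
\item[$(*)$] Let $\beta\ge0$, and let $\phi$ be a $C^1$ function on an interval with $\phi'>0$ wherever $|\phi|\le\beta$. Then $\phi$ can cross the levels $\pm\beta$ only upwards. Hence each of $\{\phi<-\beta\}$, $\{|\phi|\le\beta\}$, $\{\phi>\beta\}$ is an interval, possibly empty.
\end{itemize}

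\smallskip
\emph{The case $n\ge4$.} Since $\rho\le r\lesssim1$, we have $W\lesssim u^{-1}1_{\{|s|\le u\}}$. This gives \eqref{eqn:W} if $u>b$. If $u\le b$, then \eqref{eqn:first} and $(*)$ show that $\{|s|\le u\}$ is an interval of length at most $2u/b$, and \eqref{eqn:W} follows again.

\smallskip
\emph{The case $n=3$.} Where $W\ne0$, we have $W=2r\bar r/\sqrt{PQ}$ and $P+Q=4r\bar r\sim1$. Hence $W\lesssim P^{-1/2}+Q^{-1/2}$ there. Since $P'\gtrsim1$, the first term contributes $O(1)=O(1/\Delta)$ to \eqref{eqn:W}.

For the second term, apply (ii) to $(a,r)$ and $(\bar a,\bar r)$, exchanging their roles if $s<0$. Together with \eqref{eqn:first} and the formulas for $s'$ and $s''$, this gives, after decreasing $b$ by a constant factor,
\begin{equation}\label{eqn:second}
|s'|\le b\quad\Longrightarrow\quad|s|>b\ \text{ and }\ |s|''\ge b.
\end{equation}
By \eqref{eqn:first}, $s$ has at most one zero. Apply $(*)$ to $\phi=|s|'$ and $\beta=b$ on each component of $\{s\ne0\}$. We obtain at most six intervals, on each of which either $|s'|>b$ throughout or $|s'|\le b$ throughout.

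On an interval of the first kind, substituting $s$ for $y$ gives
\[
\int_{\{Q>0\}}Q^{-1/2}\,dy\le\frac1b\int_{-u}^u\frac{ds}{\sqrt{u^2-s^2}}=\frac\pi b.
\]
On one of the second kind, $(u-|s|)''\le-b$ by \eqref{eqn:second}. So the part where $Q>0$, if nonempty, is an interval with endpoints $y_1\le y_2$. On it we have $u-|s|\ge\frac b2(y-y_1)(y_2-y)$ and $u+|s|\ge2b$. Thus $Q\ge b^2(y-y_1)(y_2-y)$, and the integral is again at most $\pi/b$. This proves \eqref{eqn:W}.
\end{proof}

\subsection{Compression}
The following is an infinite series version of the Sawyer-type construction in \cite[Proposition 5.2]{CY}.

\begin{proof}[Proof of Theorem \ref{thm:rev}(a)]
We may take $A=[1,2]$. Let $\psi$ be a Lipschitz map of $\R$ onto $I$ with period $1$, and put $t_k=\psi(\log_2k)$. For $\eps\in\{0,1\}^{\N}$ and $0\le j\le\infty$, set $a_j=1+\sum_{k=1}^j\eps_k2^{-k}$ and
\[
G_j(t)=g(1,t)+\sum_{k=1}^j\int_{t_k}^t\big(g_t(a_k,\xi)-g_t(a_{k-1},\xi)\big)\,d\xi.
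\]
The $k$th term is $O(2^{-k}|t-t_k|)$, so $G_\infty$ is continuous in $(\eps,t)$. The derivatives telescope and converge uniformly, giving $G_\infty'=g_t(a_\infty,\cdot)$. Therefore
\[
K=\{(t\theta,G_\infty(t)):t\in I,\ \theta\in\mathbb S^{n-2},\ \eps\in\{0,1\}^{\N}\}
\]
is compact and contains a vertical translate of every $\Gamma_a$.

Let $M$ be as in \S\ref{sec:upper}, and fix $t\in I$. As in \eqref{eqn:slow}, there is an integer $j\in[M,2M]$ with $|t-t_k|\lesssim(k-j+1)/M$ for all $k\ge j$. Then $G_\infty(t)=G_j(t)+O(2^{-j}/M)$, and $G_j(t)$ takes at most $2^j$ values as $\eps$ varies. Since $\delta\le2^{-j}/M$, the $O(\delta)$-neighbourhood of the set of values of $G_\infty(t)$ has length $O(1/M)$.

Finally, the functions $G_\infty$ are uniformly Lipschitz. So if $(X,y)\in K(\delta)$, then $y=G_\infty(t)+O(\delta)$ for some $\eps$, where $t$ is the point of $I$ nearest to $|X|$ or the one nearest to $-|X|$. Each vertical line thus meets $K(\delta)$ in length $O(1/M)$, and we conclude by Fubini's theorem.
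\end{proof}

\section{Appendix: the nondegeneracy conditions}\label{sec:appendix}
We check that Theorem \ref{thm:rev}(b) covers the families for which \cite{CY} obtains the sharp lower bound. For $\Delta=|\bar a-a|>0$ and $\bar t>t$, put
\begin{align*}
p&=g_t(\bar a,\bar t)-g_t(a,t),&p_0&=g_t(\bar a,t)-g_t(a,t),\\
q&=g_{tt}(\bar a,\bar t)-g_{tt}(a,t),&q_0&=g_{tt}(\bar a,t)-g_{tt}(a,t).
\end{align*}
Condition (ii) says that $|p|<\lambda\Delta$ implies $q\le-\lambda\Delta$. In all the cases below, $g_t$ and $g_{tt}$ are Lipschitz.

\subsection{Away from the axis}
Definition 1.2 of \cite{CY} gives (i), after replacing $g$ by $-g$ if necessary. For $n=3$, the elliptic cinematic curvature condition \cite[Definition 1.4]{CY} gives in addition
\[
|p|+|q|\gtrsim\Delta,\qquad(pq_0-qp_0)\,p_0>0.
\]
The second inequality implies $q<pq_0/p_0=O(|p|)$. If $|p|/\Delta$ is small, the first then forces $-q\gtrsim\Delta$. This is (ii).

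\subsection{Near the axis}
In \cite[Definition 1.6]{CY}, which includes the paraboloids $g=at^2$, the interval $I$ starts at $0$, $g_t(a,0)=0$, and $|q_0|\sim\Delta$. After a change of sign, $g_{tt}$ is positive and comparable to $1$. Integrating from $0$ shows that $g_t\sim t$, that $|p_0|\sim t\Delta$, and that $p_0$ has the sign of $q_0$. So (i) holds on $A\times[t_0/2,t_0]$ for each small $t_0>0$.

On this rectangle, suppose that $|p|<|p_0|$. Since $p-p_0$ is positive and comparable to $\bar t-t$, we get $p_0<0$ and $\bar t-t\lesssim t_0\Delta$. Hence $q_0<0$ and $q=q_0+O(t_0\Delta)$, with constants independent of $t_0$. Choosing first $t_0$ and then $\lambda$ small gives (ii).

\subsection{Cones}
For $g=at$ on $[1,2]\times[1/2,1]$, condition (i) holds with $\lambda=1$. Condition (ii) is then vacuous, since $|p|=\Delta$.

\begin{thebibliography}{CYZ25}

\bibitem[BP17]{BP}
C.~J. Bishop and Y.~Peres, \emph{Fractals in probability and analysis}, Cambridge University Press, 2017.

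\bibitem[BR68]{BR}
A.~S. Besicovitch and R.~Rado, A plane set of measure zero containing circumferences of every radius, \emph{J. London Math. Soc.} 43 (1968), 717--719.

\bibitem[C\'or77]{Cordoba}
A.~C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, \emph{Amer. J. Math.} 99 (1977), 1--22.

\bibitem[CY26]{CY}
X.~Chen and T.~Yang, Sharp volume bounds for BRK-type sets of surfaces of revolution, arXiv:2609.39059.

\bibitem[CYZ25]{CYZ}
X.~Chen, T.~Yang and Y.~Zhong, Improved packing of hypersurfaces in $\R^d$, arXiv:2501.03532.

\bibitem[Kei99]{Keich}
U.~Keich, On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\R^2$, \emph{Bull. London Math. Soc.} 31 (1999), 213--221.

\bibitem[Kin68]{Kinney}
J.~R. Kinney, A thin set of circles, \emph{Amer. Math. Monthly} 75 (1968), 1077--1081.

\bibitem[KW99]{KW}
L.~Kolasa and T.~Wolff, On some variants of the Kakeya problem, \emph{Pacific J. Math.} 190 (1999), 111--154.

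\bibitem[Saw87]{Sawyer}
E.~Sawyer, Families of plane curves having translates in a set of measure zero, \emph{Mathematika} 34 (1987), 69--76.

\bibitem[Wis04]{Wisewell}
L.~Wisewell, Families of surfaces lying in a null set, \emph{Mathematika} 51 (2004), 155--162.

\bibitem[YZ24]{YZ}
T.~Yang and Y.~Zhong, Construction of a curved Kakeya set, arXiv:2408.01917.

\end{thebibliography}

\end{document}
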